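\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\codim}{codim}
\newcommand{\VIC}{\mathtt{VIC}}
\newcommand{\VI}{\mathtt{VI}}
\newcommand{\V}{\mathtt{V}}
\newcommand{\FI}{\mathtt{FI}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sat}{\mathsf{S}}
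\newcommand{\wh}{\widehat}
\renewcommand{\paragraph}[1]{\bigskip\noindent{\bf #1}}
\newcommand{\step}[2]{\medskip\noindent{\bf Step #1.} {\em #2}\medskip}

\title{The stable range for $\VIC$-modules over finite rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $R$ be any finite ring and let $M$ be a $\VIC(R)$-module, with arbitrary coefficients, that has
generators in degree at most $d$ and relations in degree at most $r$. We prove that
$\HH_i(\GL_n(R);M_n)$ is stable for $n \geq d^{O(d)}r+O(i)$, and we bound the syzygies of $M$ in the same way.
We also prove that the factor $d^{O(d)}$ cannot be lowered to $2^{d/5}$.
\end{abstract}

\section{Introduction}

A homological stability theorem ideally has two parts: the assertion that a sequence of homology groups
becomes constant, and a bound on when this happens. For general linear groups, van der Kallen \cite{vdK}
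supplied both, for constant coefficients and for polynomial ones. Many natural coefficient systems are not
polynomial, starting with the permutation modules $\Z[R^n]$. For finite rings $R$, Putman--Sam \cite{PS1,PS2}
proved stability for all finitely generated $\VIC(R)$-modules over a left Noetherian ring, a class that includes these.
Their proof rests on a Noetherianity theorem and, as they point out, gives no stable range. In this paper we find
the range, up to a logarithmic factor in an exponent.

\paragraph{VIC-modules.}
Fix a nonzero finite ring $R$, which may be noncommutative. The objects of $\VIC(R)$ are the free right
$R$-modules of finite rank. A morphism $W \to V$ is a pair of linear maps $f_1\colon W \to V$ and $f_2\colon V \to W$
with $f_2f_1=1$. A {\em $\VIC(R)$-module} over a ring $\bk$ is a functor $M$ from $\VIC(R)$ to left $\bk$-modules,
and $M_n=M(R^n)$ is then a representation of $\GL_n(R)$.

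A module is {\em free} if it is a direct sum of modules $P(n)=\bk[\Hom_{\VIC(R)}(R^n,-)]$, and the generator of $P(n)$ has
{\em degree} $n$. For $r \geq d$, a {\em $(d,r)$-presentation} of $M$ is an exact sequence $F_1 \to F_0 \to M \to 0$ in which $F_0$ and $F_1$
are free on generators of degree at most $d$ and $r$, respectively. If there is one, we say that $M$ is {\em presented in
degree $\leq r$}. There may be infinitely many generators and relations. By \cite{PS2}, every finitely generated module over a left
Noetherian ring has a $(d,r)$-presentation for some $d$ and $r$.

\paragraph{Earlier bounds.}
Church--Ellenberg \cite{CE} bounded the degrees of all syzygies of an $\FI$-module linearly in terms of $d$ and $r$.
Using Nagpal's shift theorem \cite{Nagpal1}, Gan--Li \cite{GanLi} obtained the same bound for finitely generated
$\VI(\F_q)$-modules when $q$ is invertible in $\bk$; see also \cite{GanTa}. For $\VIC(\F_q)$-modules over a field of characteristic $0$,
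Miller--Wilson \cite{MW} showed that the $k^{\text{th}}$ syzygies have degree at most $3^{k-1}(r+\frac12)$.
These results all exclude the defining characteristic, and in particular integer coefficients.

\paragraph{Main theorem.}
Let $\lambda$ be the sum of the lengths of $R$ as a left and as a right module over itself.

\begin{maintheorem}\label{main:syz}
There is a constant $C=C(R)$ with the following property. Let $\bk$ be any ring and let $M$ be a $\VIC(R)$-module over $\bk$
with a $(d,r)$-presentation, where $r \geq d \geq 2$. Then $M$ has a free resolution $F_\bullet$ in which $F_k$ is generated in degree
at most $d^{Cd}\,r+2\lambda k$ for all $k \geq 0$.
\end{maintheorem}

\paragraph{Application: twisted homological stability.}
This gives an effective form of the stability theorem of Putman--Sam, with no finiteness hypothesis on $\bk$ or on the number
of generators.

\begin{maintheorem}\label{main:stab}
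There is a constant $C=C(R)$ such that for $M$ as in Theorem \ref{main:syz}, the map
\[\HH_i(\GL_n(R);M_n) \longrightarrow \HH_i(\GL_{n+1}(R);M_{n+1})\]
is an isomorphism for $n \geq d^{Cd}\,r+2\lambda i$.
\end{maintheorem}

\paragraph{Lower bound.}
The earlier results suggest that the range should be linear in $d$ and $r$. This fails for every $R$, even for $R=\F_2$.

\begin{maintheorem}\label{main:lower}
There is a constant $d_0=d_0(R)$ such that for all $r \geq d \geq d_0$, some finitely generated $\VIC(R)$-module $M$ over a finite field
has a $(d,r)$-presentation and the following properties.
\begin{itemize}
\item[(a)] In every free resolution of $M$, one of $F_0,F_1,F_2$ has a generator of degree greater than $2^{d/5}r$.
\item[(b)] The map in Theorem \ref{main:stab} fails to be an isomorphism for some $i \leq 2$ and some $n > 2^{d/5}r$.
\end{itemize}
\end{maintheorem}

Thus the best possible coefficient of $r$ in Theorems \ref{main:syz} and \ref{main:stab} is $\exp(d^{1+o(1)})$.

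\begin{remark}
We do not know whether $d^{Cd}$ can be replaced by $C^d$. The constant $C$ is effective, but we have not computed it.
\end{remark}

\paragraph{Generic representations.}
Let $\V(R)$ and $\VI(R)$ have the same objects as $\VIC(R)$, with morphisms all linear maps and all split injections, respectively.
The Artinian conjecture of Lannes and Schwartz, proved in \cite{PS1,SS}, says that submodules of finitely generated $\V(\F_q)$-modules
are finitely generated. For kernels we obtain a quantitative form.

\begin{maintheorem}\label{main:generic}
There is a constant $C=C(R)$ such that if $F_1 \to F_0 \to M \to 0$ is a $(d,r)$-presentation of a $\V(R)$- or $\VI(R)$-module over any ring,
with $r \geq d \geq 2$, then $\ker(F_1 \to F_0)$ is generated in degree at most $d^{Cd}r$. For $\V(\F_p)$ and large $d$, this bound cannot
be replaced by $2^{d/5}r$.
\end{maintheorem}

\paragraph{Ideas from proof.}
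We use neither Noetherianity nor well partial orders. Instead we measure a module by the difference operators that annihilate it.
This gives it a {\em level}, an analogue of the dimension of its support, which is $O(d)$ for a module generated in degree $d$.
Up to an error of lower level, a module agrees with a sum of polynomial modules indexed by a Grassmannian. This picture comes from
Djament's Grassmannian functor categories \cite{Djament}, and Nagpal \cite{Nagpal2} used similar operators to isolate a single subspace.
The syzygies of a polynomial module are controlled by its degree.

The main work is to bound these degrees, which we do with an effective Nullstellensatz. Its combinatorial core is a weighting argument
of the kind used for searching with lies \cite{RMKWS}. Treating the error terms one at a time would require exponentially many
applications of it and give a doubly exponential bound. We avoid this by keeping all the errors in a single complex.
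The lower bound comes from the fact that polynomials of degree about $p^b/2$ over $\F_{p^b}$ can be recognized on lines.

\paragraph{Conventions.}
A {\em module} is a $\VIC(R)$-module over $\Z$ unless we say otherwise. Implied constants depend only on $R$.
We write $\iota$ for any standard inclusion $V \to V \oplus E$. Finitely generated stably free modules over a finite ring are free, so every
morphism is an $\iota$ followed by an isomorphism. In particular, an element killed by one morphism that raises the rank by $b$ is killed by
all morphisms that raise it by at least $b$. Such elements are {\em torsion}. The {\em shifts} of $M$ are the modules
$\Sigma^EM(V)=M(V \oplus E)$, and $\Sigma^n=\Sigma^{R^n}$.

\paragraph{Outline.}
In \S\ref{sec:reduction} we reduce the upper bounds to a regularity theorem. Difference operators are introduced in \S\ref{sec:diff}.
In \S\ref{sec:poly} we study polynomial modules, and in \S\ref{sec:approx} we approximate other modules by them.
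The Nullstellensatz is in \S\ref{sec:null} and the regularity theorem is proved in \S\ref{sec:proof}. The lower bounds are proved in
\S\ref{sec:lower}, which needs only the elementary parts of \S\ref{sec:reduction}.

\section{Reduction to a regularity theorem}\label{sec:reduction}

\paragraph{Flats.}
Set $A=R \times R^{\mathrm{op}}$, a ring of length $\lambda$. For an object $V$, the group $\wh V=V^* \oplus V$ is a free left $A$-module
of rank $\rk V$. A {\em flat} of $V$ is a submodule $N \subset \wh V$, and $\codim N$ is the length of $\wh V/N$. A morphism
$f\colon W \to V$ induces a surjection
\[f^*\colon \wh V \to \wh W, \qquad f^*(\phi,v)=(\phi f_1,f_2v).\]
For a flat $N$ of $W$, put $fN=(f^*)^{-1}(N)$. It has the same codimension as $N$, and the flats of this form are those containing $\ker f^*$.
We identify $\wh{V \oplus E}$ with $\wh V \oplus \wh E$, so $\iota N=N \oplus \wh E$.

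\paragraph{Frames.}
A {\em frame} in $N$ is a set $\sigma=\{(\phi_1,v_1),\dots,(\phi_k,v_k)\} \subset N$ with $\phi_i(v_j)=\delta_{ij}$. It determines a morphism
$V_\sigma \to V$, where $V_\sigma=\bigcap \ker \phi_i$ and the complement is spanned by the $v_i$. The flat $\wh V_\sigma \subset \wh V$ has codimension
$\lambda k$. Let $g(N)$ be the largest size of a frame in $N$, so $g(\wh V)=\rk V$.

\begin{lemma}\label{lem:g}
If $N' \subset N$, then $g(N') \geq g(N)-\operatorname{length}(N/N')$.
\end{lemma}
\begin{proof}
We may assume that $N/N'$ is simple and, by symmetry, that $N'$ contains all covectors in $N$. Take a largest frame in $N$. If it is not in $N'$,
then some vector, say $v_1$, generates $N/N'$. Choose $r_j \in R$ with $v_j-v_1r_j \in N'$. The pairs $(\phi_j,v_j-v_1r_j)$ with $j \geq 2$
form a frame in $N'$.
\end{proof}

\paragraph{Regularity.}
The frames in $N$ form a simplicial complex. For a module $M$, consider the augmented chain complex
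\[C_k(V,N;M)=\bigoplus_{\sigma \subset N,\ |\sigma|=k} M(V_\sigma) \qquad (k \geq 0),\]
with homology $\HH_k(V,N;M)$. This is a variant of central stability homology \cite{Patzt}. We omit $N$ when $N=\wh V$. The group $\HH_0(V;M)$ is the
quotient of $M(V)$ by all elements that come from lower rank. For $\rho \geq 0$, we say that $M$ is {\em $\rho$-regular} if
\[\HH_k(V,N;M)=0 \qquad \text{whenever } g(N)>\rho+2\lambda k.\]
Since $C_*(V,N;\Sigma^EM)=C_*(V \oplus E,N;M)$, shifts of $\rho$-regular modules are $\rho$-regular. Also, $C_*$ is exact in $M$. So if $M$ is isomorphic in
the derived category to an iterated extension of $\rho$-regular modules placed in cohomological degrees at most $e$, where $e \geq 0$, then $M$ is
$(\rho+2\lambda e)$-regular.

The following theorem is proved in \S\S\ref{sec:diff}--\ref{sec:proof}.

\begin{theorem}\label{thm:reg}
If $M$ is generated in degree $\leq d$ and presented in degree $\leq r$, where $r \geq d \geq 2$, then $M$ is $d^{O(d)}r$-regular.
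\end{theorem}

Before applying it, we need a way to verify regularity.

\paragraph{Graded modules.}
A {\em grading} on a module $Y$ is a decomposition $Y(V)=\bigoplus_N Y(V)_N$ over the flats of $V$ such that each morphism $f$ takes the summand
indexed by $N$ into the one indexed by $fN$. The complex $C_*(V,N';Y)$ then splits into summands $C_*(V,N';Y)_N$. Only frames in $N' \cap N$ contribute to this
summand, and $\sigma$ contributes $Y(V_\sigma)_{N \cap \wh V_\sigma}$. We say that $Y$ is {\em graded $\rho$-regular} if
\[\HH_k(V,N';Y)_N=0 \qquad \text{whenever $N' \subset N$ and $g(N')>\rho+2\lambda k$}.\]
If in addition $Y$ is supported on flats of codimension at most $l$, then $Y$ is $(\rho+l)$-regular by Lemma \ref{lem:g}.

The {\em graded shift} is $\Sigma'Y(V)_N=Y(V \oplus R)_{\iota N}$. It is a direct summand of $\Sigma Y$. Let $\Delta Y$ be the cokernel of
$\iota\colon Y \to \Sigma'Y$. Every module has a trivial grading, supported on $N=\wh V$. For this grading $\Sigma'=\Sigma$, and graded regularity is
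regularity.

\begin{lemma}\label{lem:deriv}
Let $Y$ be graded and let $K=\ker(Y \to \Sigma'Y)$.
\begin{itemize}
\item[(a)] If $K$ and $\Delta Y$ are graded $\rho$-regular, or if $\Sigma'Y$ is, then $Y$ is graded $(\rho+\lambda)$-regular.
\item[(b)] If $K=\Delta Y=0$, then $Y$ is graded $0$-regular.
\end{itemize}
\end{lemma}
\begin{proof}
This is a standard link argument; compare \cite{Putman}. Put $\rho'=\rho+\lambda$ in (a) and $\rho'=0$ in (b). We show by induction on $k$ that
$\HH_k(V,N';Y)_N=0$ when $N' \subset N$ and $g(N')>\rho'+2\lambda k$.

Choose a one-element frame $z$ in $N'$ and put $N''=N' \cap \wh V_z$. Filter $C_*(V,N';Y)_N$ by the number of vertices outside $N''$.
The bottom piece is $C_*(V,N'';Y)_N$. The other quotients are sums of complexes
\[C_{*-j}(V_\tau,N'' \cap \wh V_\tau;Y)_{N \cap \wh V_\tau}, \qquad |\tau|=j \geq 1.\]
Since $g(N'' \cap \wh V_\tau) \geq g(N')-\lambda(j+1)>\rho'+2\lambda(k-j)$, these have no homology in degree $k$. We therefore have a surjection
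\[\HH_k(V_z,N'';\Sigma'Y)_{N \cap \wh V_z}=\HH_k(V,N'';Y)_N \longrightarrow \HH_k(V,N';Y)_N.\]
As $g(N'') \geq g(N')-\lambda$, this settles the case where $\Sigma'Y$ is graded $\rho$-regular.

The surjection factors through the homology of the subcomplex given by the frames $\sigma$ and $\sigma \cup z$ with $\sigma \subset N''$.
That subcomplex is the mapping cone of the map induced by $Y \to \Sigma'Y$ on $C_*(V_z,N'';-)_{N \cap \wh V_z}$. Its $k^{\text{th}}$ homology vanishes
if the corresponding groups $\HH_{k-1}$ of $K$ and $\HH_k$ of $\Delta Y$ do, which settles the other cases.
\end{proof}

\begin{example}\label{ex:perm}
Grade $P(n)$ by assigning the flat $\ker f^*$ to the basis element $f$. Then $\Sigma'P(n)=P(n)$, so $P(n)$ is graded $0$-regular and hence
$\lambda n$-regular. Since $g(\ker f^*)=\rk V-n$, we also have
\begin{equation}\label{eq:free}
\HH_k(V;P(n))=0 \qquad \text{for } \rk V>n+2\lambda k.
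\end{equation}
Next let $X$ be a left $R$-module of length $j$. Grade the module $V \mapsto \bk[V \otimes_R X]$ by assigning to $x$ the flat
$\{(\phi,v) : (\phi \otimes 1)x=0\}$, which has codimension at most $j$. Lemma \ref{lem:deriv}(b) applies again, so this module is $j$-regular.
\end{example}

\begin{lemma}\label{lem:res}
\begin{itemize}
\item[(a)] A $\rho$-regular module over a ring $\bk$ has a free resolution over $\bk$ with $F_k$ generated in degree $\leq \rho+2\lambda k$.
\item[(b)] If $M$ is presented in degree $\leq r$, then $\HH_k(V;M)=0$ for $k \leq 1$ and $\rk V>r+2\lambda k$, and all shifts of $M$ are presented in degree
$\leq \lambda(r+2)$.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose that $\HH_k(V;M)=0$ for $\rk V>\rho+2\lambda k$. Then there is a surjection $F_0 \to M$ with $F_0$ free and generated in degree $\leq \rho$. By
\eqref{eq:free}, its kernel satisfies the same hypothesis with $\rho+2\lambda$ in place of $\rho$. Iterating proves (a). Note that constructing $F_0$ and $F_1$ uses the
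hypothesis only for $k \leq 1$.

The first claim in (b) follows from \eqref{eq:free}. In the same way, Example \ref{ex:perm} gives $\HH_k(V,N;M)=0$ for $k \leq 1$ and $g(N)>\lambda r+2\lambda k$.
This passes to shifts, and the second claim follows.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main:syz} and \ref{main:stab} and the upper bound in Theorem \ref{main:generic}, assuming Theorem \ref{thm:reg}]
A module with a $(d,r)$-presentation over $\bk$ has one over $\Z$. So Theorem \ref{main:syz} follows from Theorem \ref{thm:reg} and Lemma \ref{lem:res}(a).

Let $F_\bullet$ be the resulting resolution, with $F_k$ generated in degree $\leq \rho+2\lambda k$, and put $G_n=\GL_n(R)$. Shapiro's lemma gives
$\HH_j(G_n;P(m)_n)=\HH_j(G_{n-m};\bk)$, compatibly with stabilization. Since $R$ has stable rank $1$, the map $\HH_j(G_n;\Z) \to \HH_j(G_{n+1};\Z)$ is an isomorphism
for $n \geq 2j+2$ by \cite[Theorem 4.11]{vdK}. Hence the relative groups $\HH_j(G_{n+1},G_n;F_k)$ vanish for $n \geq \rho+2\lambda k+2j+2$. By the hyperhomology spectral
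sequence, $\HH_j(G_{n+1},G_n;M)=0$ for $j \leq i+1$ once $n \geq \rho+2\lambda(i+1)+2$. This proves Theorem \ref{main:stab}.

For Theorem \ref{main:generic}, restrict to $\VIC(R)$. The free $\V(R)$-module on a generator of degree $n$ becomes $\bk[V \otimes_R R^n]$, and the free $\VI(R)$-module becomes a
direct summand of it. So $F_0$ is $\lambda d$-regular and $F_1$ is $\lambda r$-regular. It follows that $M$ is generated in degree $\leq \lambda d$ and presented in degree
$\leq \lambda(r+2)$. Thus $M$ is $d^{O(d)}r$-regular, and so is $\ker(F_1 \to F_0)$. This bounds its generators even as a $\VIC(R)$-module.
\end{proof}

\section{Difference operators}\label{sec:diff}

\paragraph{Definition.}
For $s=(\phi,v) \in \wh V$, let $u_s\colon V \to V \oplus R^2$ be the morphism given by
\[w \mapsto (w,\phi(w),0) \qquad \text{and} \qquad (w,a,b) \mapsto w+vb.\]
Thus $u_0=\iota$. Put $\partial_s=\iota-u_s$. For a sequence $S=(s_1,\dots,s_c)$ in $\wh V$, put
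\[\partial_S=\partial_{s_c} \cdots \partial_{s_1}=\sum_{J \subset \{1,\dots,c\}}(-1)^{|J|}u_J \colon M(V) \longrightarrow M(V \oplus E), \qquad E=R^{2c}.\]
Here $u_J$ is the composite that uses $u_{s_j}$ for $j \in J$ and $\iota$ for $j \notin J$. The map $u_J^*$ is the identity on $\wh V$ and takes $\wh E$ onto
$\sum_{j \in J}As_j$. Consequently, for a flat $N$ of $V$,
\begin{equation}\label{eq:uJ}
u_JN=\iota N \text{ if $s_j \in N$ for all $j \in J$}, \qquad \ker u_J^* \not\subset \iota N \text{ otherwise}.
\end{equation}
For a morphism $f\colon W \to V$ we have $u_sf=(f \oplus 1)u_{f^*s}$, so
\begin{equation}\label{eq:nat}
\partial_Sf=(f \oplus 1)\partial_{f^*S}.
\end{equation}

We say that $S$ {\em kills} $y$ if $\partial_Sy=0$. Reordering $S$ only permutes the new coordinates, so the order does not matter, and any sequence containing $S$ then
kills $y$ as well. If $y$ is killed by a morphism raising the rank by $2b$, then it is killed by every sequence of length $b$.

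\begin{lemma}\label{lem:split}
Suppose that $S$ does not kill $y$ and that one of its terms is a sum $t_1+\dots+t_k$. Then that term can be replaced by some $t_i$ so that the new sequence does not kill $y$.
\end{lemma}
\begin{proof}
For $t=(\phi,v)$, the automorphism $\gamma_t(w,a,b)=(w-vb,a+\phi(w),b)$ of $V \oplus R^2$ satisfies $\gamma_tu_{t'}=u_{t+t'}$. Hence
$\partial_{t+t'}=\partial_t+\gamma_t\partial_{t'}$, so for any element $x$ the set of $t$ with $\partial_tx=0$ is closed under addition. Take $x$ to be the result of applying
the other terms of $S$ to $y$.
\end{proof}

\paragraph{Blocking sequences.}
Put $q=|R|$. A simple $A$-module has at most $q$ elements. For $l \geq 0$ and $m \geq 1$, a sequence in $\wh V$ is {\em $(l,m)$-blocking} if every flat of codimension $j \leq l$
contains at least $mq^{l-j}$ of its terms. It is {\em $(l,m)$-blocking away from $N$} if this holds except possibly for one flat $N$, which has codimension exactly $l$.
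Images of blocking sequences under $A$-linear maps are blocking, since taking preimages does not increase codimension.

\begin{lemma}\label{lem:partition}
Let $\rk V \leq n$ and $l \geq 1$. There are at most $e^{O(ln)}$ flats of codimension at most $l$. For some $m'=O(k(m+ln+\log k))$, every $(l,m')$-blocking sequence in $\wh V$ can be
partitioned into $k$ sequences that are $(l,m)$-blocking. The same holds away from $N$.
\end{lemma}
\begin{proof}
Such a flat has index at most $q^l$, so it is cut out by at most $l\log_2q$ characters of $\wh V$. This gives the count. Now assign the terms to $k$ parts independently and uniformly at random.
By Chernoff's bound, the number of terms of a given part in a given flat is less than half its mean with probability at most $e^{-m'/8k}$. A union bound finishes the proof.
\end{proof}

\paragraph{Type and level.}
An element has {\em type $(l,m)$} if it is killed by all $(l,m)$-blocking sequences. If $y$ has type $(l,m)$, then so does $fy$, by \eqref{eq:nat}. Conversely, setting aside $b$ terms
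of a blocking sequence shows that
\begin{equation}\label{eq:blank}
\text{if $\iota y$ has type $(l,m)$ and $\iota$ raises the rank by $b$, then $y$ has type $(l,m+b)$.}
\end{equation}
A module $M$ has {\em type $(l,m,k)$} if for all $V$, every concatenation of $k$ sequences in $\wh V$ that are $(l,m)$-blocking kills $M(V)$. This passes to subquotients and shifts, and $k$ is
additive in extensions. A module generated by elements of type $(l,m)$ has type $(l,m,1)$. In particular, a module generated in degree $\leq d$ has type $(\lambda d,1,1)$, since in rank at most $d$ a
$(\lambda d,1)$-blocking sequence contains $0$.

We say that $M$ has {\em level $\leq l$} if each element has type $(l,m)$ for some $m$. As $\wh V$ is finite, an equivalent condition is that whenever $S$ meets all flats of codimension at most $l$,
each element of $M(V)$ is killed by sufficiently many repetitions of $S$. By {\em level $\leq -1$} we mean torsion. The modules of level $\leq l$ are closed under subquotients, extensions and shifts,
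and include those of level $\leq l-1$.

\paragraph{Lowering the level.}
The next lemma loses only a power of $l$, rather than a power of $q^l$. This is what makes our bounds nearly sharp.

\begin{lemma}\label{lem:game}
Let $y \in M(V)$ with $\rk V=n \geq l \geq 1$. Suppose that for every flat $N$ of codimension $l$, all sequences that are $(l,m)$-blocking away from $N$ kill $y$. Then $y$ has type $(l-1,m')$ for some
$m'=O(l^2(m+ln))$.
\end{lemma}
\begin{proof}
Suppose that an $(l-1,m')$-blocking sequence $S$ does not kill $y$. By Lemma \ref{lem:partition}, we can partition it into $(l-1,m'')$-blocking sequences $S_0,\dots,S_{l-1}$, where $m''$ is a large
constant multiple of $l(m+ln)$. We will use Lemma \ref{lem:split} to replace terms of $S$ by new terms, one at a time, keeping a sequence that does not kill $y$.

For a flat $N$ of codimension at most $l$, put $w(N)=q^{\codim N-l}$, and let $h(N)$ be $w(N)$ times the number of new terms in $N$. Define
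\[\Phi=\sum_{(N_1,N_2)}2^{-h(N_1)-h(N_2)},\]
where the sum is over ordered pairs of such flats with $\codim(N_1+N_2)<l$. At the start $\log\Phi=O(ln)$. If $\Phi<2^{-2m}$, then $h(N) \geq m$ with at most one exception, which has codimension $l$.
The sequence then kills $y$, a contradiction. It remains to drive $\Phi$ below $2^{-2m}$.

Choose a random pair $(N_1,N_2)$ with probability proportional to its term in $\Phi$. By symmetry, $N_1$ equals any given flat of codimension $l$ with probability at most $1/2$. For $t \in \wh V$, put
\[\mu(t)=\mathbb{E}\bigl[w(N_1)\,\mathbf{1}_{t \in N_1}\bigr].\]
Since $2^{-x} \leq 1-x/2$ on $[0,1]$, a new term $t$ multiplies $\Phi$ by at most $1-\mu(t)/2$. Let $U_j$ be the subgroup generated by the $t$ with $\mu(t) \geq q^{j-l}/2l$. It is a flat because
$\mu(at) \geq \mu(t)$ for $a \in A$, and $U_0 \supset U_1 \supset \cdots$.

We claim that $\codim U_j \leq j$ for some $0 \leq j<l$. If not, we can successively choose flats $\wh V=K_0 \supset K_1 \supset \dots \supset K_l$ with $\codim K_j=j$ and $U_j \subset K_{j+1}$.
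The average of $\mu$ over $K_j \setminus K_{j+1}$ is then less than $q^{j-l}/2l$. A flat $N$ that lies in $K_j$ but not in $K_{j+1}$ surjects onto $K_j/K_{j+1}$, so it contains a fraction
$|N|/|K_j| \geq q^{j-l}/w(N)$ of $K_j \setminus K_{j+1}$. Hence $N_1$ is such a flat with probability less than $1/2l$. Summing over $j$, we find that $N_1=K_l$ with probability greater than $1/2$.
This is impossible, and the claim follows.

For such a $j$, take a term of $S_j$ that lies in $U_j$ and has not yet been replaced. By Lemma \ref{lem:split}, we can replace it by some $t$ with $\mu(t) \geq q^{j-l}/2l$. This multiplies $\Phi$ by at most
$1-q^{j-l}/4l$. Repeat this, recomputing $\mu$ each time. While $\Phi \geq 2^{-2m}$, the number of terms of $S_j$ replaced so far is $O(l(m+ln)q^{l-j})$. Since $U_j$ contains at least $m''q^{l-1-j}$
terms of $S_j$, an unused one is always available.
\end{proof}

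\section{Polynomial modules}\label{sec:poly}

Fix $l \geq 0$ and let $\cG_l$ be the category of graded modules supported in codimension exactly $l$. It is the category of functors on pairs $(V,N)$ with $\codim N=l$. We call $Y \in \cG_l$
{\em $m$-nilpotent} if $Y(V)_N$ is killed by every sequence of $m$ elements of $N$, for all $(V,N)$. Such a module has type $(l,m,1)$. It is also polynomial in the following sense.

\begin{lemma}\label{lem:nilp}
If $Y$ is $m$-nilpotent, then morphisms raising the rank by $2m$ are zero on $\Delta^mY$.
\end{lemma}
\begin{proof}
Let $\iota,h\colon R \to R^3$ be the inclusions of the first and second coordinates. Let $J$ be the $\GL_3(R)$-submodule of $\Z[\Hom_{\VIC(R)}(R,R^3)]$ generated by the $\partial_s$ with $s \in \wh R$.
The $\gamma$ with $\iota-\gamma\iota \in J$ form a subgroup. It contains the $\gamma_s$ from Lemma \ref{lem:split} and the swap of the last two coordinates. So it contains the elementary matrices $E_{12}(\pm1)$ and
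$E_{21}(\pm1)$, and hence an element taking $\iota$ to $h$. Thus $\iota-h \in J$.

Apply this to each of the last $m$ coordinates of $V \oplus R^m$. We find that the product of the $m$ operators $\iota-h$ kills $Y(V \oplus R^m)_{\iota N}$. Expanding the product writes $\iota y$, for any $y$ in
this group, as a sum of terms each of which omits one of the original $m$ coordinates. These terms vanish in $\Delta^mY(V \oplus R^{2m})$.
\end{proof}

We will use two observations. First, $K=\ker(Y \to \Sigma'Y)$ is killed by all morphisms that raise the rank, so $K(V)_N=\HH_0(V,N;K)_N$. Second, a graded module that vanishes at all $(V,N)$ with $g(N)>b$ is
graded $b$-regular, by Lemma \ref{lem:g}. The next proof follows Li's argument for $\FI$-modules \cite{Li}.

\begin{lemma}\label{lem:torsion}
If $Y \in \cG_l$ is $m$-nilpotent and is presented in degree $\leq \rho$ as a module, then $Y$ has no nonzero torsion elements in ranks above $O(\rho+m+l)$.
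\end{lemma}
\begin{proof}
Put $\rho'=\lambda(\rho+2)$. The iterated graded shifts of $Y$ are summands of shifts, so they are presented in degree $\leq \rho'$ by Lemma \ref{lem:res}(b). The modules $\Delta^jY$ and $\Sigma'\Delta^jY$ are
cokernels of maps between sums of these, so the same is true of them. By Lemma \ref{lem:nilp}, the module $\Delta^mY$ vanishes in ranks $\geq \rho'+2m$. Hence $\Delta^{\rho'+3m}Y=0$.

Suppose that $\Delta^{j+1}Y$ is graded $b$-regular, with $b \geq \rho'$. Consider
\[0 \to K \to \Delta^jY \to \Sigma'\Delta^jY \to \Delta^{j+1}Y \to 0.\]
The group $\HH_0(V,N;K)_N$ vanishes if the corresponding groups $\HH_0$, $\HH_1$ and $\HH_2$ of the other three terms do. So $K(V)_N=0$ for $g(N)>b+4\lambda$, and $\Delta^jY$ is graded $(b+5\lambda)$-regular by
Lemma \ref{lem:deriv}. Descending to $j=0$, we see that $\iota$ is injective on $Y(V)_N$ once $g(N)$ exceeds $O(\rho+m)$. Finally, $g(N) \geq \rk V-l$.
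\end{proof}

\paragraph{Saturation.}
The torsion objects form a localizing subcategory of $\cG_l$. Let $\sat$ be the quotient functor followed by its right adjoint \cite{Gabriel}. For a bounded below complex $X$, the derived functor $R\sat X$ is
characterized as a bounded below complex of torsion-free injectives with a map $X \to R\sat X$ that is a quasi-isomorphism modulo torsion. In particular, for $Y \in \cG_l$ the module $\sat Y$ is torsion-free
and $R^j\sat Y$ is torsion for $j \geq 1$.

\begin{lemma}\label{lem:sat}
If $Y \in \cG_l$ is $m$-nilpotent, then $\sat Y$ is $m$-nilpotent and $(3\lambda m+l)$-regular, and $R^j\sat Y$ vanishes in ranks above $3\lambda m+l$ for all $j \geq 1$.
\end{lemma}
\begin{proof}
Every element of $\sat Y$ comes from $Y$ after applying some $\iota$. As $\sat Y$ is torsion-free, it is $m$-nilpotent. For the rest, we assume only that $\Delta^mY$ is torsion. We show by induction on $m$ that
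$\sat Y$ is graded $3\lambda m$-regular and that $R^j\sat Y(V)_N=0$ for $j \geq 1$ and $g(N)>3\lambda m$. If $m=0$, then $R\sat Y=0$.

The exact functor $\Sigma'$ preserves torsion objects and torsion-free objects. It also preserves injectives, because its left adjoint
\[Y \longmapsto \Bigl((V,N) \mapsto \bigoplus_{z \subset N,\ |z|=1}Y(V_z)_{N \cap \wh V_z}\Bigr)\]
is exact. So there is an exact triangle $R\sat Y \to \Sigma'R\sat Y \to R\sat\Delta Y$. Let $K^j$ be the kernel of $R^j\sat Y \to \Sigma'R^j\sat Y$. For $j \geq 1$ it is a quotient of $R^{j-1}\sat\Delta Y$.
By induction, $K^j(V)_N=0$ for $g(N)>b=3\lambda(m-1)$; when $j=1$, this is because $K^1$ equals its own $\HH_0$. Since $R^j\sat Y$ is torsion, it vanishes in the same range.

Finally, $\Delta\sat Y$ is the kernel of the surjection $\sat\Delta Y \to K^1$, so it is graded $(b+2\lambda)$-regular. By Lemma \ref{lem:deriv}, the module $\sat Y$ is graded $(b+3\lambda)$-regular.
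\end{proof}

\section{Approximation by polynomial modules}\label{sec:approx}

Keep $l \geq 0$ fixed. The forgetful functor from $\cG_l$ to modules has a left adjoint $\varpi$, given by
\[\varpi M(V)_N=M(V)\Big/\sum_{f\colon W \to V,\ \ker f^* \not\subset N} fM(W).\]
Write $\bar y_N$ for the class of $y$ in this group. The unit $M \to \varpi M$ sends $y$ to $(\bar y_N)_N$. We have $\varpi P(n)=\bigoplus P(n)$, with one summand for each flat of $R^n$ of codimension $l$.
So if $M$ is presented in degree $\leq \rho$, then so is $\varpi M$. By \eqref{eq:uJ},
\begin{equation}\label{eq:local}
\overline{(\partial_Sy)}_{\iota N}=
\begin{cases}
\partial_S\bar y_N & \text{if all terms of $S$ lie in $N$},\\
\iota\bar y_N & \text{if no term of $S$ lies in $N$}.
\end{cases}
\end{equation}
If $\ker f^* \not\subset N$, then $N$ is not of the form $fN'$. Therefore
\begin{equation}\label{eq:away}
\text{$T$ is $(l,m)$-blocking away from $N$ and $\ker f^* \not\subset N$} \ \Longrightarrow\ \text{$f^*T$ is $(l,m)$-blocking}.
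\end{equation}
For any $m$, listing the elements of $\wh V \setminus N$ sufficiently many times gives a sequence $T_N$ that avoids $N$ and is $(l,m)$-blocking away from $N$.

\begin{lemma}\label{lem:top}
\begin{itemize}
\item[(a)] If $M$ has type $(l,m,k)$, then $\varpi M$ modulo its torsion is $km$-nilpotent.
\item[(b)] If $M$ has level $\leq l-1$, then $\varpi M$ is torsion.
\item[(c)] If $M$ has level $\leq l$, then the kernel and cokernel of $M \to \varpi M$ have level $\leq l-1$.
\end{itemize}
\end{lemma}
\begin{proof}
For $l=0$ we have $\varpi M=M$ and there is nothing to prove, so let $l \geq 1$. Adjoining $m$ elements of $N$ to $T_N$ makes it $(l,m)$-blocking. So (a) follows from \eqref{eq:local}. So does (b), since $T_N$ is
$(l-1,m)$-blocking.

Now let $M$ have level $\leq l$, and let $y$ have torsion image in $\varpi M$. Choose $\iota$ so that $\iota y$ lies in rank at least $l$ and maps to zero. For each $N$, write $\iota y$ as a sum of elements $fx$ with
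$\ker f^* \not\subset N$. Choose $m$ so that the finitely many $x$ involved all have type $(l,m)$. By \eqref{eq:nat} and \eqref{eq:away}, Lemma \ref{lem:game} applies to $\iota y$. So $y$ has type $(l-1,m')$ for some $m'$,
by \eqref{eq:blank}. This handles the kernel. It also shows that a module $Q$ of level $\leq l$ with $\varpi Q$ torsion has level $\leq l-1$.

Let $Q$ be the cokernel. If $y$ has type $(l,m)$, then \eqref{eq:local} shows that $\bar y_N$ is killed by every sequence of $m+|T_N|$ elements of $N$. So $Q$ has level $\leq l$. The group $\varpi Q(V)_N$ is spanned by the images of the
elements $\bar y_{N'}$. Since $\sum_{N'}\bar y_{N'}=0$ in $Q$, we only need those with $N' \neq N$. Such an element is killed by repetitions of any $s \in N' \setminus N$, so its image in $\varpi Q(V)_N$ is torsion by
\eqref{eq:local}. Thus $\varpi Q$ is torsion.
\end{proof}

Write $\varpi_j$ for the left derived functors of $\varpi$. The next lemma plays the role of the cohomological vanishing theorem in \cite{Djament}.

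\begin{lemma}\label{lem:derived}
If $M$ has level $\leq l$, then $\varpi_jM$ is torsion for $j \geq 1$.
\end{lemma}
\begin{proof}
Let $\cP(V)$ be the poset of subobjects $f\colon W \to V$, and let $\cP(V,N)$ consist of those with $\ker f^* \not\subset N$. This subposet is closed downward. Take its chain complex with coefficients in
$W \mapsto M(W)$, augmented by $M(V)$ in degree $-1$. This complex is exact in $M$ and has homology $\varpi M(V)_N$ in degree $-1$. For $M=P(n)$ it has no other homology: it splits over the basis elements $h$,
and the set of $W \in \cP(V,N)$ through which $h$ factors is either empty or has a least element. Since $\cP(V)$ has a greatest element, we conclude that
\[\varpi_{j+1}M(V)_N=\ker\bigl(\HH_j(\cP(V,N);M) \to \HH_j(\cP(V);M)\bigr) \qquad (j \geq 0).\]

This commutes with filtered colimits, so we may assume that $M$ has type $(l,m,1)$. Write $\partial_{T_N}=\sum_J(-1)^{|J|}u_J$ with $u_J\colon V \to V \oplus E$. Each $u_J$ carries $W$ into $W \oplus E$, which lies in
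$\cP(V \oplus E,\iota N)$ when $W \in \cP(V,N)$. So $u_J$ induces a map
\[\alpha_J\colon \HH_j(\cP(V,N);M) \to \HH_j(\cP(V \oplus E,\iota N);M).\]
Comparable maps of posets are homotopic. We can therefore compute every $\alpha_J$ using the single poset map $W \mapsto W \oplus E$, together with the coefficient maps $M(W) \to M(W \oplus E)$ induced by $u_J$.
The alternating sum of these coefficient maps is $\partial_{f^*T_N}$, which is zero by \eqref{eq:away}. Hence $\sum_J(-1)^{|J|}\alpha_J=0$.

For $J \neq \emptyset$, the subobject $u_J(V)$ lies in $\cP(V \oplus E,\iota N)$ by \eqref{eq:uJ}. So $\alpha_J$ factors through $\HH_j(\cP(V);M)$ and vanishes on $\varpi_{j+1}M(V)_N$. The same must be true of
$\alpha_\emptyset=\iota$.
\end{proof}

From now on, complexes of modules are indexed cohomologically.

\begin{proposition}\label{prop:approx}
Let $C$ be a complex with cohomology in degrees $0,\dots,e$, such that $\HH^aC$ has type $(l,m_a,k)$ for $1 \leq a \leq e$. Then for some $n=O(k\max_am_a+l)$ there is a map $\Sigma^nC \to I$ in the derived category such that
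$I$ has cohomology only in degrees $1 \leq a \leq e$, and for these $a$:
\begin{itemize}
\item[(a)] $\HH^aI$ is $O(km_a+l)$-regular and has type $(l,km_a,1)$;
\item[(b)] the kernel and cokernel of $\Sigma^n\HH^aC \to \HH^aI$ have level $\leq l-1$.
\end{itemize}
\end{proposition}
\begin{proof}
Represent $C$ by a bounded above complex $F$ of free modules, and consider
\[F \to \varpi F \to \tau^{\geq1}\varpi F \to I'=R\sat(\tau^{\geq 1}\varpi F).\]
By Lemma \ref{lem:derived} and the hyperhomology spectral sequence, the natural map $\varpi\HH^aC \to \HH^a\varpi F$ is an isomorphism modulo torsion for $a \geq 1$. So $I'$ is an iterated extension of the complexes
$(R\sat Y^a)[-a]$, where $Y^a$ is $\varpi\HH^aC$ modulo its torsion. By Lemma \ref{lem:top}(a), the module $Y^a$ is $km_a$-nilpotent.

By Lemma \ref{lem:sat}, a shift $\Sigma^n$ of the stated size kills all $R^j\sat Y^a$ with $j \geq 1$. Put $I=\Sigma^nI'$, so that $\HH^aI=\Sigma^n\sat Y^a$. Then (a) follows from Lemma \ref{lem:sat} and (b) from
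Lemma \ref{lem:top}(c).
\end{proof}

\section{An effective Nullstellensatz}\label{sec:null}

Proposition \ref{prop:approx} lowers the level, but gives no bound on the new type. This section supplies the bound. Fix an integer $\ell \geq 2$ and let $1 \leq l \leq \ell$.

\subsection{Modules}

\begin{proposition}\label{prop:null}
Let $\rho \geq \ell$ and let $\pi\colon L' \to L$ be a map of modules, where $L'$ is presented in degree $\leq \rho$ and $L$ has type $(l,\rho,\ell+3)$. Let $y$ be an element of $L'$ in rank at most $\rho$ that lies in a
submodule of level $\leq l-1$. Then $\pi y$ has type $(l-1,\ell^{O(1)}\rho)$.
\end{proposition}
\begin{proof}
We may assume that $\pi$ is onto. Then $L$ is generated in degree $\leq \rho$, so by Lemma \ref{lem:partition} it has type $(l,m,1)$ for some $m$ with $\rho \leq m=\ell^{O(1)}\rho$.

\step{1}{We find relations for $y$ in bounded rank.}

Let $Y$ be the quotient of $\varpi L'$ by the submodule generated by all $\partial_S\bar z_{N_0}$, where $z \in L'(W)$ with $\rk W \leq \rho$ and $S$ is a sequence of $m$ elements of $N_0$. Then $Y$ is presented in degree
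$\leq \rho+2m$, and it is $m$-nilpotent by \eqref{eq:nat}. The image of $y$ in $Y$ is torsion by Lemma \ref{lem:top}(b). So by Lemma \ref{lem:torsion} there is a $V$, of rank $n$ with $\rho \leq n=O(m)$, such that
$y'=\iota y \in L'(V)$ maps to zero in $Y$.

Fix a flat $N$ of $V$ of codimension $l$. By \eqref{eq:local}, the element $y'$ is a sum of elements of two kinds:
\begin{itemize}
\item[(i)] $fx$, with $\ker f^* \not\subset N$;
\item[(ii)] $f\partial_Sz$, with $z,N_0,S$ as above and $f\colon W \oplus E \to V$ satisfying $f(\iota N_0)=N$, where $E=R^{2m}$.
\end{itemize}

\step{2}{If $T_1$ and $T_2$ are $(l,2m)$-blocking away from $N$, then $T_1T_2$ kills $\pi y'$.}

Elements of the first kind are handled by \eqref{eq:away}. For the second kind, put $T_i'=f^*T_i$. These sequences are $(l,2m)$-blocking away from $N_0 \oplus \wh E$, and we must show that $T_1'T_2'$ kills $\partial_S\pi z$.

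Each term of $T_2'$ is the sum of a component in $\wh W$ and a component in $\wh E$. By Lemma \ref{lem:split}, it is enough to treat every sequence $T_1'T_2''$ in which $T_2''$ consists of one component of each term of $T_2'$.
If at least $m$ of the chosen components are in $\wh E$, then $T_1'T_2''$ is $(l,m)$-blocking and we are done. Otherwise the chosen components in $\wh W$ form a sequence $T_0$ obtained from $\iota^*T_2'$ by deleting fewer than $m$
terms. It is $(l,m)$-blocking away from $N_0$. So $ST_0$ is $(l,m)$-blocking in $\wh W$, and $\partial_{T_0}\partial_S\pi z=0$.

\step{3}{We conclude.}

By Step 2 and Lemma \ref{lem:partition}, the element $\pi y'$ satisfies the hypothesis of Lemma \ref{lem:game} with $\ell^{O(1)}\rho$ in place of $m$. Hence it has type $(l-1,\ell^{O(1)}\rho)$. So does $\pi y$, by \eqref{eq:blank}.
\end{proof}

\subsection{Complexes}

We do not know presentations for the cohomology modules of a complex, since bounding them is the problem we are trying to solve. The freedom to choose $\pi$ in Proposition \ref{prop:null} lets us do without them.

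\begin{proposition}\label{prop:complex}
There is a $\Theta_0=\ell^{O(1)}$ such that the following holds for all $\Theta \geq \Theta_0$. Let $F$ be a complex of free modules with $F^j=0$ for $j>e$, where $e \leq \ell+2$. Let $\rho_e \geq \ell$ and
$\rho_a=\Theta^{e-a}\rho_e$. For $1 \leq a \leq e$, assume that
\begin{itemize}
\item $F^{a-1}$ and $F^a$ are generated in degree $\leq \rho_a$, and
\item $\HH^aF$ has type $(l,\rho_a,\ell+3)$ and level $\leq l-1$.
\end{itemize}
Then $\HH^aF$ has type $(l-1,\Theta\rho_a,e)$ for $1 \leq a \leq e$.
\end{proposition}
\begin{proof}
We prove two statements by descending induction on $a$.
\begin{itemize}
\item[$(1_a)$] In any shift of $\HH^aF$, all elements in rank at most $\rho_a$ have type $(l-1,\Theta\rho_a)$.
\item[$(2_a)$] Let $U$ have any rank, and let $\bS$ be the concatenation of sequences $S_a,\dots,S_e$ in $\wh U$, where $S_b$ is $(l-1,\Theta\rho_b)$-blocking. Then
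$\partial_{\bS}\colon \Sigma^UF \to \Sigma^{2|\bS|}\Sigma^UF$ is homotopic to a map that vanishes in degrees $\geq a$.
\end{itemize}
Statement $(2_{e+1})$ is trivial, and $(2_a)$ implies the conclusion for $\HH^aF$.

\step{1}{Statement $(2_{a+1})$ implies $(1_a)$.}

Let $y \in \HH^aF(W \oplus E)$ with $\rk W \leq \rho_a$, and let $S$ be $(l-1,\Theta\rho_a)$-blocking in $\wh W$. Let $m=\ell^{O(1)}\rho_a$ be at least $\rho_a$ and at least the bound given by Proposition \ref{prop:null} for
$\rho=\lambda(\rho_a+2)$. For a suitable $\Theta_0$, Lemma \ref{lem:partition} partitions $S$ into $(l-1,m)$-blocking sequences $S',S'',S_{a+1},\dots,S_e$. Note that $m \geq \Theta\rho_b$ for $b>a$. Put
$\bS=S_{a+1}\cdots S_e$.

We first copy $\bS$ into new coordinates. Let $u\colon W \to W \oplus U$ be the composite of the $u_t$ as $t$ runs over an $A$-basis of $\wh W$. Then $u^*$ is the identity on $\wh W$, and $u^*\colon \wh U \to \wh W$ has an $A$-linear
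section $\varsigma$. Apply $(2_{a+1})$ to $\varsigma\bS$, viewed in $\wh U \oplus \wh E$. The resulting map vanishes in degree $a+1$, so its component in degree $a$ takes values in cycles. It therefore induces a map
\[\pi\colon L'=\Sigma^{U \oplus E}(F^a/dF^{a-1}) \longrightarrow L=\Sigma^{2|\bS|}\Sigma^{U \oplus E}\HH^aF\]
that agrees with $\partial_{\varsigma\bS}$ on the submodule $\Sigma^{U \oplus E}\HH^aF \subset L'$.

By Lemma \ref{lem:res}(b), the module $L'$ is presented in degree $\leq \lambda(\rho_a+2)$. So Proposition \ref{prop:null} applies to $uy \in L'(W)$ and shows that $S'$ kills $\partial_{\varsigma\bS}uy$. By \eqref{eq:nat}, this says that
$u$ kills $\partial_{S'}\partial_{\bS}y$. Since $u$ raises the rank by at most $2\rho_a \leq 2|S''|$, the sequence $S''$ kills this element too. Thus $S$ kills $y$.

\step{2}{The statements $(1_b)$ for $b \geq a$ imply $(2_a)$.}

Consider the category of pairs $(V,\bS)$, where $\bS=(S_a,\dots,S_e)$ consists of blocking sequences in $\wh V$ as in $(2_a)$, of fixed lengths. A morphism $(W,f^*\bS) \to (V,\bS)$ is a morphism $f\colon W \to V$. Regard $F$ and its
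shifts as complexes of functors on this category. By \eqref{eq:nat}, the $\partial_{S_b}$ are natural transformations. The basis element $f$ of $P(n)(V,\bS)$ comes from the object $(R^n,f^*\bS)$. So $F^b$ is a sum of
representable functors, with generators in rank at most $\rho_b$.

We argue by descending induction on $b$. Suppose that $\partial_{S_{b+1}}\cdots\partial_{S_e}$ is homotopic to a map $\psi$ vanishing in degrees $>b$. Then $\psi^b$ takes values in cycles. By $(1_b)$, the map
$\partial_{S_b}\psi^b$ takes the generators of $F^b$ to boundaries. So it has the form $dh$, and $\partial_{S_b}\psi-dh-hd$ vanishes in degrees $\geq b$. On reaching $b=a$, restrict along the functor $V \mapsto (V \oplus U,\bS)$ to get $(2_a)$.
\end{proof}

\section{Proof of the regularity theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:reg}]
Put $\ell=\lambda d$ and $\rho=\lambda r$, so $M$ has type $(\ell,1,1)$. Choose a presentation $F_1 \to F_0$ of $M$ in degree $\leq r$ and let $K=\ker(F_1 \to F_0)$. Since $F_0$ and $F_1$ are $\rho$-regular, it is enough to show that $K$ is
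$\ell^{O(\ell)}\rho$-regular. Let $\Theta \geq \Theta_0$ be a sufficiently large fixed power of $\ell$, and set
\[\beta(s,a)=\Theta^{4s-a+2}\rho.\]

For $s=0,1,\dots,\ell+1$ we will construct a complex $C_s$ with the following properties.
\begin{itemize}
\item[(i)] $\HH^0C_s=\Sigma^nK$ for some $n \leq s\,\Theta^{4\ell+2}\rho$.
\item[(ii)] $C_s$ is an iterated extension of modules placed in degrees $0 \leq c \leq s+1$, and those in degree $c$ are $\beta(s,c)$-regular.
\item[(iii)] If $s \leq \ell$, then $\HH^aC_s$ has type $(\ell-s,\beta(s,a),\ell+2)$ for $1 \leq a \leq s+1$.
\end{itemize}
We start with $C_0=[F_1 \to F_0]$, placed in degrees $0$ and $1$.

\step{1}{We construct $C_{s+1}$ from $C_s$ and verify (i) and (ii).}

Put $l=\ell-s$. Let $\Sigma^nC_s \to I$ be given by Proposition \ref{prop:approx}, and let $C_{s+1}$ be its fiber. Since $I$ has cohomology only in positive degrees, (i) holds. The complex $C_{s+1}$ is built from shifts of the
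modules in (ii) and from the modules $\HH^{c-1}I$, placed in degree $c$. So all its pieces in degree $c$ are $O(\ell\beta(s,c-1))$-regular, which gives (ii).

For $a \geq 1$, the module $\HH^aC_{s+1}$ is an extension of the kernel of $\Sigma^n\HH^aC_s \to \HH^aI$ by the cokernel of $\Sigma^n\HH^{a-1}C_s \to \HH^{a-1}I$. Thus
\begin{equation}\label{eq:new}
\text{$\HH^aC_{s+1}$ has level $\leq l-1$ and type $\bigl(l,(\ell+2)\beta(s,a-1),\ell+3\bigr)$.}
\end{equation}

\step{2}{We verify (iii) when $l \geq 1$.}

Resolve each piece of $C_{s+1}$ using Lemma \ref{lem:res}(a) and take iterated mapping cones. This represents $C_{s+1}$ by a complex $F$ of free modules that vanishes above degree $e=s+2$. Only pieces in degrees $c \geq a-1$ contribute to
$F^{a-1}$ and $F^a$. So for $1 \leq a \leq e$, these two modules are generated in degree $O(\ell\beta(s,a-2))$. Together with \eqref{eq:new}, this shows that Proposition \ref{prop:complex} applies with $\rho_a=\beta(s,a-3)$.
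Since $\Theta\rho_a=\beta(s+1,a)$, we get (iii).

\step{3}{We remove the remaining torsion.}

Let $C=C_{\ell+1}$. By \eqref{eq:new} with $l=0$, its cohomology modules in positive degrees are torsion, and they are $\ell^{O(\ell)}\rho$-nilpotent for the trivial grading. Suppose that the top nonzero one is $\HH^aC$, with $a \geq 1$.
Represent $C$ by a complex $F$ of free modules as in Step 2. Since $F$ is bounded above and exact in degrees $>a$, the module $\HH^aC$ is a direct summand of $F^a/dF^{a-1}$. It is therefore presented in degree $\ell^{O(\ell)}\rho$.
By Lemma \ref{lem:torsion}, a shift of size $\ell^{O(\ell)}\rho$ kills it.

Shifting preserves (ii) and \eqref{eq:new}, with the same bounds. So after at most $\ell+2$ such shifts only $\HH^0$ remains. We conclude from (i) and (ii) that $\Sigma^nK$ is $\ell^{O(\ell)}\rho$-regular for some
$n=\ell^{O(\ell)}\rho$. Applying Lemma \ref{lem:deriv}(a) a total of $n$ times, we find that $K$ is $\ell^{O(\ell)}\rho$-regular.
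\end{proof}

\section{The lower bound}\label{sec:lower}

\paragraph{Testing polynomials.}
Let $\F$ be a field with $Q=p^b$ elements. For a finite-dimensional $\F$-vector space $U$, let $\mathrm{Pol}_m(U)$ be the space of polynomial functions $U \to \F$ of degree at most $m$. We use the following theorem of
Kaufman--Ron \cite{KR}: if $t \geq (m+1)/(Q-Q/p)$ and $\dim U \geq t$, then a function on $U$ has degree at most $m$ if and only if its restrictions to all affine subspaces of dimension $t$ do.

Let $D_m(U)$ be the dual of $\mathrm{Pol}_m(U)$, and let $Z \subset \F[\F^t]$ be the annihilator of $\mathrm{Pol}_m(\F^t)$. The theorem gives an exact sequence, natural in $U$,
\begin{equation}\label{eq:KR}
\F[U^{t+1}] \otimes Z \to \F[U] \to D_m(U) \to 0.
\end{equation}
The first map pushes an element of $Z$ forward along the affine map $x \mapsto u_0+\sum x_iu_i$ determined by $(u_0,\dots,u_t)$. Thus relations in few variables define a functor whose degree is about $tQ/2$.

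\begin{proof}[Proof of Theorem \ref{main:lower}]
Let $X$ be a simple left $R$-module. It is a vector space of some dimension $a$ over a prime field $\F_p$. Set
\[b=\lfloor d/4 \rfloor, \qquad t=\lfloor r/2b \rfloor, \qquad n=\left\lfloor \frac{tp^b/2-1}{(p-1)a} \right\rfloor, \qquad m=(p-1)an.\]
Then $m+1 \leq tQ/2$, so \eqref{eq:KR} holds for $m$ and all smaller degrees. Since $t \geq r/d$, for large $d$ we have $n>2^{d/5}r+4\lambda$ and $m \geq p$. Write $\bar V=V \otimes_RX$ and
$U=\bar V \otimes_{\F_p}\F \cong \bar V^b$.

\step{1}{We construct three modules with $(d,r)$-presentations.}

Consider the natural map
\begin{equation}\label{eq:mult}
\mathrm{Pol}_{m-1}(U) \oplus \bigl(\mathrm{Pol}_{m-p}(U) \otimes_{\F_p} \Hom_{\F_p}(\bar V,\F_p)\bigr) \to \mathrm{Pol}_m(U), \qquad (f,h \otimes \xi) \mapsto f+h\xi^p.
\end{equation}
Its dual is a map from $M^0=D_m(U)$ to $M^1=D_{m-1}(U) \oplus (D_{m-p}(U) \otimes_{\F_p} \bar V)$. Complete it to an exact sequence of $\VIC(R)$-modules over $\F$:
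\[0 \to K \to M^0 \to M^1 \to M^2 \to 0.\]
By \eqref{eq:KR} and the presentation $\F_p[\bar V^2] \to \F_p[\bar V] \to \bar V \to 0$, each $M^i$ is a cokernel of a map between finite sums of modules $\F[\bar V^j]$. In the target $j \leq b+1$, and in the source $j \leq b(t+1)+2$.
By Example \ref{ex:perm} and Lemma \ref{lem:res}(a), the module $\F[\bar V^j]$ has a $(j,j+2\lambda)$-presentation. For large $d$ we have $b+1 \leq d$ and $b(t+1)+2+2\lambda \leq r$. So each $M^i$ has a $(d,r)$-presentation and is
finitely generated. Put $M=M^0 \oplus M^1 \oplus M^2$.

\step{2}{The module $K$ vanishes below rank $n$, and $K_n$ is the trivial representation $\F$.}

Choose $\F_p$-coordinates $x_1,\dots,x_c$ on $\bar V$, where $c=a\rk V$. A polynomial of degree at most $m$ that vanishes on $U$ has the form $\sum h_i(x_i^Q-x_i)$ with $\deg h_i \leq m-Q$. Hence the cokernel of \eqref{eq:mult} is the
degree $m$ part of $\F[x_1,\dots,x_c]/(x_1^p,\dots,x_c^p)$. This is zero if $\rk V<n$. If $\rk V=n$, it is the line spanned by $(x_1\cdots x_c)^{p-1}$. Transvections and diagonal matrices in $\GL_c(\F_p)$ act trivially on this line,
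so $\GL_n(R)$ does too.

\step{3}{We deduce (a) and (b).}

We have $\HH_0(R^n;K) \neq 0$, while $\HH_0(R^n;M^0)=\HH_1(R^n;M^1)=0$ by Lemma \ref{lem:res}(b). Therefore $\HH_2(R^n;M^2) \neq 0$. By \eqref{eq:free}, in any free resolution of $M$ one of $F_0,F_1,F_2$ has a generator of degree at
least $n-4\lambda$. This is (a).

Suppose that stabilization from rank $n-1$ to rank $n$ were an isomorphism on $\HH_i$ with coefficients in $M$ for all $i \leq 2$. Let $B$ be the image of $M^0 \to M^1$. By the five lemma, it would be an isomorphism on $\HH_0$ and $\HH_1$ with
coefficients in $B$, and then on $\HH_0$ with coefficients in $K$. By Step 2, that last map is $0 \to \F$. This contradiction proves (b).
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{main:generic}]
For $R=\F_p$, the functors $\F[\bar V^j]$ are free $\V(\F_p)$-modules. So Step 1 gives a $(d,r)$-presentation $F_1 \to F_0$ of $M^2$ as a $\V(\F_p)$-module. Let $K'$ be the kernel of this map. Since $F_0$ and $F_1$ are $r$-regular and
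$\HH_2(R^n;M^2) \neq 0$, we have $\HH_0(R^n;K') \neq 0$. A linear map to $\F_p^n$ from a space of smaller dimension factors through a proper subspace. So $K'$ is not generated in degree less than $n$, even as a $\V(\F_p)$-module.
\end{proof}

\end{document}
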